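\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Pw}{\mathcal{P}_w}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}

\title{A characterization of $M$-ideals of homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary Banach spaces $E$, $F$ and every degree $n$, we characterize when $\Pw(^nE,F)$, the space of $n$-homogeneous polynomials that are weakly continuous on bounded sets, is an $M$-ideal in $\Pol(^nE,F)$. This happens if and only if two independent conditions hold: a bidual form of the polynomial property $(M)$, and an approximation property of isomorphic nature. The unconditionality hypothesis of the theorems of Dimant and of Dimant and Lassalle is thereby removed. For scalar polynomials of critical degree, the first condition alone suffices when $E^*$ has the compact approximation property. For reflexive spaces it reduces to the polynomial property $(M)$. Examples show that the passage to the bidual is needed in both conditions. We also obtain that $F$ has property $(m_\infty)$ whenever $\mathcal K(\ell_1,F)$ is an $M$-ideal in $\mathcal L(\ell_1,F)$.
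\end{abstract}

\maketitle

\section*{Introduction}

The $M$-ideals of Alfsen and Effros \cite{AE} are the subspaces along which the dual of a Banach space splits as an $\ell_1$-sum. The compact operators on a Hilbert space are the model example. Kalton \cite{K} described the separable spaces $E$ for which $\mathcal K(E)$ is an $M$-ideal in $\mathcal L(E)$ by means of his property $(M)$ and the following condition:
\begin{itemize}
\item[(U)] there is a net $\{K_\beta\}\subset\mathcal K(E)$ such that $K_\beta x\to x$ for all $x\in E$, $K_\beta^*\gamma\to\gamma$ for all $\gamma\in E^*$, and $\|Id-2K_\beta\|\to1$.
\end{itemize}
Kalton and Werner \cite{KW}, Lima \cite{L} and Oja \cite{O} later dispensed with the unconditionality in (U): $\mathcal K(E)$ is an $M$-ideal in $\mathcal L(E)$ exactly when $E$ has property $(M^*)$ and the metric compact approximation property. For operators between two different spaces, the criterion given in \cite{KW} still assumes (U).

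Dimant \cite{Dim} posed the corresponding problem for the space $\Pw(^nE)$ of $n$-homogeneous polynomials that are weakly continuous on bounded sets. She showed that a nontrivial $M$-ideal can occur only in one degree, the critical degree $cd(E)$. Her main characterization \cite[Theorem 3.9]{Dim} says that if $n=cd(E)$ and $E$ satisfies (U), then $\Pw(^nE)$ is an $M$-ideal in $\Pol(^nE)$ if and only if $E$ has the $n$-polynomial property $(M)$. Dimant and Lassalle \cite{DL} carried this theory over to vector-valued polynomials. Dimant, Lassalle and Prieto \cite{DLP} obtained weaker ideal structures from metric compact approximations. To our knowledge, hypothesis (U) has not been removed.

Our main result, Theorem \ref{main}, is a characterization with no hypothesis on the spaces or on the degree. In the scalar case it says that $\Pw(^nE)$ is an $M$-ideal in $\Pol(^nE)$ if and only if the following two conditions hold, where $\overline P$ is the Aron--Berner extension of $P$.
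\begin{itemize}
\item If $\|P\|\le1$ and a bounded net $\{x_\alpha\}\subset E$ is $w^*$-convergent to $z\in E^{**}$, then
$$
\|z\|^n+\limsup_\alpha|P(x_\alpha)-\overline P(z)|\le\limsup_\alpha\|x_\alpha\|^n .
$$
\item For every Radon probability $\mu$ on $(B_{E^{**}},w^*)$, each $\overline P$ is a limit in $L_1(\mu)$ of extensions of polynomials of $\Pw(^nE)$.
\end{itemize}
If $n=cd(E)$ and $E^*$ has the compact approximation property, the first condition implies the second (Theorem \ref{cap}). If $E$ is reflexive, (U) can be dropped from Dimant's theorem at the sole price of asking that $\Pw(^nE)$ be dense in $\Pol(^nE)$ for uniform convergence on compact sets, and this density is necessary (Theorem \ref{reflexive}).

The closest antecedent of our method is the work of Nygaard and P\~oldvere \cite{NP} on operators. They represent functionals on $\mathcal L(E,F)$ by measures on the $w^*$-closure of the elementary tensors, and they reformulate $(M^*)$ as a property of the points of that closure. Our first condition is the polynomial counterpart of their reformulation. For $n=1$, Proposition \ref{metric} and Theorem \ref{reflexive} are close to their results, and we make no claim of novelty for that case. They use Johnson's projection and the Radon--Nikod\'ym property, whose place is taken here by semicontinuity.

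\bigskip
We now fix the notation and list the facts that we use. All spaces are nonzero Banach spaces over $\mathbb K=\mathbb R$ or $\mathbb C$, and $B_E$ is the closed unit ball of $E$. A closed subspace $J$ of $X$ is an {\bf $M$-ideal} if $X^*=J^\perp\oplus_1J^\sharp$ for some subspace $J^\sharp$. In that case $J^\sharp=\{\Phi\in X^*:\|\Phi\|=\|\Phi|_J\|\}$ \cite[Section I.1]{HWW}. Hence the projection $\Pi$ onto $J^\perp$ along $J^\sharp$ satisfies
\begin{equation}\label{Pi}
\|\Pi\Phi\|=\|\Phi\|-\|\Phi|_J\|.
\end{equation}

We write $\Pol(^nE,F)$ for the space of continuous $n$-homogeneous polynomials from $E$ to $F$, and $\Pw(^nE,F)$ for the subspace of those that are weakly continuous on bounded sets. We omit $F$ when $F=\mathbb K$. For $n=1$ these spaces are $\mathcal L(E,F)$ and $\mathcal K(E,F)$. The symmetric $n$-linear map associated with $P$ is $\check P$. The {\bf critical degree} $cd(E,F)$ is the least $k$ with $\Pw(^kE,F)\ne\Pol(^kE,F)$, and it is $\infty$ if there is no such $k$. If $\Pw(^nE)$ is an $M$-ideal in $\Pol(^nE)$, then $n\le cd(E)$ \cite[Corollary 1.7 and Remark 1.8]{Dim}.

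By the Davie--Gamelin theorem \cite{DG}, for each $z\in E^{**}$ there is a net $\{x_\alpha\}\subset E$ with $\|x_\alpha\|\le\|z\|$ such that $Q(x_\alpha)\to\overline Q(z)$ for every continuous scalar polynomial $Q$. We call it a Davie--Gamelin net for $z$. It is $w^*$-convergent to $z$, so $\|x_\alpha\|\to\|z\|$. By \cite[Theorem 2.9]{AHV}, each $P\in\Pw(^nE,F)$ is weakly uniformly continuous on bounded sets. Thus it extends to a map from $E^{**}$ to $F$ which is $w^*$-to-norm continuous on bounded sets. By the same theorem, the operator $x\mapsto\check P(x,\cdot)$ is compact when $P\in\Pw(^2E)$.

We freely refine a net to an ultrafilter. Then all bounded numerical limits exist, and an iterated limit is again a limit along an ultrafilter. Standard results of Banach space theory quoted by name can be found in \cite{LT}.

\bigskip
Section 1 contains a criterion for $M$-ideals in spaces of bounded functions. In Section 2 we derive the main theorem from it. Section 3 shows that the approximation condition is automatic for large classes of spaces. In Section 4 we compare our conditions with the polynomial property $(M)$, settle the reflexive case and recover the earlier theorems. The last section treats subspaces of $\ell_2(c_0)$, which show that the approximation condition cannot be omitted or placed on $E$ itself.

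\section{General results}

Let $\Omega$ be a compact Hausdorff space, $X$ a closed subspace of $\ell_\infty(\Omega)$, and $J$ a closed subspace of $X$ consisting of continuous functions. We assume that each evaluation $\delta_t$, $t\in\Omega$, has the same norm on $J$ as on $X$, and we denote this norm by $\nu(t)$. Then $0\le\nu\le1$, and $\nu=\sup_{g\in B_J}\re g$ is lower semicontinuous.

\begin{theorem}\label{general}
$J$ is an $M$-ideal in $X$ if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] For every $f\in B_X$, the function $\nu+\re f$ is lower semicontinuous.
\item[(b)] For every Radon probability $\mu$ on $\Omega$, each $f\in X$ is $\mu$-measurable and lies in the closure of $J$ in $L_1(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first reformulate the conditions. Replacing $f$ by its unimodular multiples, we see that (a) is equivalent to
\begin{equation}\label{osc}
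\nu(t)+\big|\lim_\alpha f(t_\alpha)-f(t)\big|\le\lim_\alpha\nu(t_\alpha)
\end{equation}
for all $f\in B_X$ and all nets $t_\alpha\to t$ for which these limits exist. If (a) holds, every $f\in X$ is a Borel function. Each $\mathbb K$-valued Radon measure $\mu$ then defines a functional $\Phi_\mu(f)=\int f\,d\mu$ on $X$, with $\|\Phi_\mu\|\le\int\nu\,d|\mu|$. By the Hahn--Banach theorem in $L_1$, in the presence of (a) condition (b) is equivalent to
\begin{equation}\label{trace}
\Phi_\mu\in J^\perp\ \Longrightarrow\ \Phi_\mu=0 .
\end{equation}

Suppose that $J$ is an $M$-ideal. Take $f$ and $t_\alpha\to t$ as in \eqref{osc}, and let $\Phi\in X^*$ be a $w^*$-cluster point of $\{\delta_{t_\alpha}\}$. Then $\Phi-\delta_t\in J^\perp$ and $\delta_t\in J^\sharp$. Therefore
$$
\nu(t)+|\Phi(f)-f(t)|\le\|\delta_t\|+\|\Phi-\delta_t\|=\|\Phi\|\le\lim_\alpha\nu(t_\alpha),
$$
which proves (a).

To get \eqref{trace} we show that $\Pi\Phi_\mu=0$ for every $\mu$. By linearity we may take $\mu\ge0$. The functions $\max_{j\le m}\re g_j$, with $g_1,\dots,g_m\in B_J$, form an upward directed family of continuous functions with supremum $\nu$. Since $\mu$ is Radon, for each $\varepsilon>0$ one of them satisfies $\int(\nu-\max_j\re g_j)\,d\mu<\varepsilon$. Split $\Omega$ into Borel sets $A_1,\dots,A_m$ so that the maximum equals $\re g_j$ on $A_j$, and put $\mu_j=\mu|_{A_j}$. By \eqref{Pi},
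$$
\|\Pi\Phi_\mu\|\le\sum_j\big(\|\Phi_{\mu_j}\|-\|\Phi_{\mu_j}|_J\|\big)\le\sum_j\int_{A_j}(\nu-\re g_j)\,d\mu<\varepsilon .
$$

Conversely, assume (a) and (b). Let $\widetilde\Omega$ be the Stone--\v Cech compactification of the discrete set $\Omega$. Let $\tilde f\in C(\widetilde\Omega)$ be the extension of $f\in X$, and let $\rho\colon\widetilde\Omega\to\Omega$ be the continuous extension of the identity. Each $\omega\in\widetilde\Omega$ is the limit of a net of points of $\Omega$, and this net converges to $\rho(\omega)$ in the topology of $\Omega$. So $\tilde g=g\circ\rho$ for $g\in J$, and \eqref{osc} gives
$$
|\tilde f-f\circ\rho|\le1-\nu\circ\rho\qquad\text{for all }f\in B_X .
$$
Given $\Phi\in X^*$, choose a Radon measure $\lambda$ on $\widetilde\Omega$ with $\|\lambda\|=\|\Phi\|$ and $\Phi(f)=\int\tilde f\,d\lambda$ for all $f\in X$. Let $\mu$ be the image of $\lambda$ under $\rho$, so that $\Phi_\mu(f)=\int f\circ\rho\,d\lambda$. Then $\Phi-\Phi_\mu\in J^\perp$ and
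$$
\|\Phi_\mu\|+\|\Phi-\Phi_\mu\|\le\int\nu\circ\rho\,d|\lambda|+\int(1-\nu\circ\rho)\,d|\lambda|=\|\Phi\| .
$$
By \eqref{trace}, the linear space of all the functionals $\Phi_\mu$ meets $J^\perp$ only at $0$. Hence $X^*$ is the $\ell_1$-sum of these two subspaces.
\end{proof}

Condition (a) also helps to verify condition (b).

\begin{lemma}\label{maps}
Assume (a). Suppose that there is a net of continuous maps $\kappa_\beta\colon\Omega\to\Omega$ such that $\nu\circ\kappa_\beta\le\nu$, that $f\circ\kappa_\beta\in J$ for all $f\in X$, and that $h\circ\kappa_\beta\to h$ uniformly for all $h\in C(\Omega)$. Then (b) holds.
\end{lemma}

\begin{proof}
Let $\mu\ge0$ and $f\in B_X$. For each continuous function $h\le\nu+\re f$,
$$
\int h\,d\mu=\lim_\beta\int h\circ\kappa_\beta\,d\mu\le\int\nu\,d\mu+\liminf_\beta\re\int f\circ\kappa_\beta\,d\mu .
$$
By (a), the supremum of the left side over all such $h$ is $\int(\nu+\re f)\,d\mu$. Thus $\re\int f\,d\mu\le\liminf_\beta\re\int f\circ\kappa_\beta\,d\mu$. Applying this to the unimodular multiples of $f$, we get $\int f\circ\kappa_\beta\,d\mu\to\int f\,d\mu$. By linearity the same is true for every Radon measure, and \eqref{trace} follows.
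\end{proof}

\section{Polynomial property $(M^{**})$}

Let $\Omega=B_{E^{**}}\times B_{F^*}$, with the product of the $w^*$-topologies. For $P\in\Pol(^nE,F)$, $z\in E^{**}$ and $y^*\in F^*$, put
$$
\widehat P(z,y^*)=\overline{y^*\circ P}(z).
$$
By the Davie--Gamelin theorem, $|\widehat P(z,y^*)|\le\|P\|\,\|z\|^n\|y^*\|$, so $P\mapsto\widehat P$ is a linear isometry into $\ell_\infty(\Omega)$. If $P\in\Pw(^nE,F)$, then $\widehat P$ is continuous on $\Omega$. The polynomials $x\mapsto\gamma(x)^ny$, with $\gamma\in B_{E^*}$ and $y\in B_F$, show that we are in the setting of Section 1 with
$$
X=\Pol(^nE,F),\qquad J=\Pw(^nE,F),\qquad\nu(z,y^*)=\|z\|^n\|y^*\| .
$$

\begin{definition}
The pair $(E,F)$ has the {\bf $n$-polynomial property $(M^{**})$} if
\begin{equation}\label{Mss}
\|z\|^n\|y^*\|+\limsup_\alpha\big|y_\alpha^*(P(x_\alpha))-\widehat P(z,y^*)\big|\le\limsup_\alpha\|x_\alpha\|^n\|y^*_\alpha\|
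\end{equation}
whenever $P\in\Pol(^nE,F)$ has $\|P\|\le1$ and $\{x_\alpha\}\subset E$, $\{y^*_\alpha\}\subset F^*$ are bounded nets with $w^*$-limits $z\in E^{**}$ and $y^*\in F^*$.
\end{definition}

\begin{definition}
The pair $(E,F)$ has {\bf property $(A_n)$} if, for every $P\in\Pol(^nE,F)$ and every Radon probability $\mu$ on $\Omega$, the function $\widehat P$ is $\mu$-measurable and
$$
\inf\Big\{\int_\Omega|\widehat P-\widehat Q|\,d\mu:\ Q\in\Pw(^nE,F)\Big\}=0 .
$$
\end{definition}

When $F=\mathbb K$ we attribute these properties to $E$. In that case one may replace $\Omega$ by $B_{E^{**}}$ and $\widehat P$ by $\overline P$ throughout, which gives the two conditions stated in the Introduction. By homogeneity, $(A_n)$ is unchanged when $E$ and $F$ are given equivalent norms.

\begin{lemma}\label{lsc}
$(E,F)$ has the $n$-polynomial property $(M^{**})$ if and only if $\nu+\re\widehat P$ is lower semicontinuous on $\Omega$ whenever $\|P\|\le1$.
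\end{lemma}

\begin{proof}
Lower semicontinuity gives \eqref{Mss} by \eqref{osc} and homogeneity. For the converse, let $h=\nu+\re\widehat P$ and $\Omega_0=B_E\times B_{F^*}$, and fix $t=(z,y^*)\in\Omega$. By \eqref{Mss}, $h(t)\le\liminf h(t_\alpha)$ for every net $\{t_\alpha\}\subset\Omega_0$ converging to $t$. Equality holds for $t_\alpha=(x_\alpha,y^*)$ when $\{x_\alpha\}$ is a Davie--Gamelin net for $z$. Hence $h(t)=\sup_U\inf_{U\cap\Omega_0}h$, where $U$ runs through the open neighborhoods of $t$. This formula defines a lower semicontinuous function.
\end{proof}

Theorem \ref{general} and Lemma \ref{lsc} together prove our main result.

\begin{theorem}\label{main}
Let $E$ and $F$ be Banach spaces and $n\ge1$. Then $\Pw(^nE,F)$ is an $M$-ideal in $\Pol(^nE,F)$ if and only if $(E,F)$ has the $n$-polynomial property $(M^{**})$ and property $(A_n)$.
\end{theorem}

Property $(M^{**})$ gives information even when $E$ has no nontrivial weakly null sequences. The following statement is recorded as an open conjecture in \cite[Section 2]{HK}, where it is attributed to \cite{LORW}.

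\begin{corollary}
If $\mathcal K(\ell_1,F)$ is an $M$-ideal in $\mathcal L(\ell_1,F)$, then $F$ has property $(m_\infty)$. That is,
$$
\limsup_k\|y+y_k\|=\max\{\|y\|,\limsup_k\|y_k\|\}
$$
for every $y\in F$ and every weakly null sequence $\{y_k\}\subset F$.
\end{corollary}

\begin{proof}
Passing to subsequences, we may assume that $r=\lim\|y_k\|$ and $\lim\|y+y_k\|$ exist. Fix $\varepsilon>0$. After discarding finitely many terms, $Te_k=y_k$ defines an operator $T\colon\ell_1\to F$ with $\|T\|\le r+\varepsilon$. Choose $y_k^*\in B_{F^*}$ with $y^*_k(y+y_k)=\|y+y_k\|$. Let $z$ and $y^*$ be the $w^*$-limits of $\{e_k\}$ and $\{y_k^*\}$ along a free ultrafilter $\mathcal U$. Then $\|z\|=1$ and $\widehat T(z,y^*)=\lim_{\mathcal U}y^*(y_k)=0$. By \eqref{Mss},
$$
\lim_k\|y+y_k\|=y^*(y)+\lim_{\mathcal U}y_k^*(y_k)\le\|y^*\|\,\|y\|+(1-\|y^*\|)(r+\varepsilon).
$$
Hence $\lim\|y+y_k\|\le\max\{\|y\|,r\}$. Weak lower semicontinuity of the norm gives $\lim\|y+y_k\|\ge\|y\|$. Finally, if $r>\|y\|$, the upper estimate applied to $-y$ gives
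$$
2r\le\lim_k\|y+y_k\|+\limsup_k\|-y+y_k\|\le\lim_k\|y+y_k\|+r. \qedhere
$$
\end{proof}

\section{Compact approximations}

We now look for situations in which $(A_n)$ need not be checked. We start with two hypotheses which, by \cite[Section 3]{DLP}, make $\Pw(^nE,F)$ an ideal in $\Pol(^nE,F)$. The first one follows from (U), after dividing $K_\beta$ by $\max\{1,\|K_\beta\|\}$.

\begin{proposition}\label{metric}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] There is a net $\{K_\beta\}\subset B_{\mathcal K(E)}$ with $K_\beta^*\gamma\to\gamma$ for all $\gamma\in E^*$.
\item[(b)] $n<cd(E)$ and there is a net $\{L_\beta\}\subset B_{\mathcal K(F)}$ with $L_\beta y\to y$ for all $y\in F$.
\end{enumerate}
Then $\Pw(^nE,F)$ is an $M$-ideal in $\Pol(^nE,F)$ if and only if $(E,F)$ has the $n$-polynomial property $(M^{**})$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{maps}, with $\kappa_\beta(z,y^*)=(K_\beta^{**}z,y^*)$ in case (a) and $\kappa_\beta(z,y^*)=(z,L_\beta^*y^*)$ in case (b). Clearly $\nu\circ\kappa_\beta\le\nu$. The function $\widehat P\circ\kappa_\beta$ corresponds to the polynomial $P\circ K_\beta$ or $L_\beta\circ P$. These belong to $\Pw(^nE,F)$, because compact operators are weak-to-norm continuous on bounded sets and, in case (b), $P$ is weak-to-weak continuous on bounded sets. Finally, $h\circ\kappa_\beta\to h$ uniformly for the functions $h(z,y^*)=z(\gamma)$ and $h(z,y^*)=y^*(y)$. By the Stone--Weierstrass theorem the same is true for all $h\in C(\Omega)$.
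\end{proof}

For scalar polynomials no bound on the approximating operators is needed. Recall that $Z$ has the {\bf compact approximation property} if its identity can be approximated, uniformly on compact sets, by compact operators. We need two lemmas.

\begin{lemma}\label{radon}
Let $C$ be a weakly compact subset of a Banach space $Z$, let $\lambda$ be a Radon probability on $(C,w)$, and let $k\ge1$. Then $\lambda$ is carried by a countable union of norm compact sets. Moreover, there are a norm compact set $L\subset Z$ and a constant $c$ such that
$$
\int_C\|R(x)\|\,d\lambda(x)\le c\,\sup_{x\in L}\|R(x)\|
$$
for every continuous $k$-homogeneous polynomial $R$ from $Z$ to a Banach space.
\end{lemma}

\begin{proof}
By the theorem of Phillips and Grothendieck, $\lambda$ is Radon for the norm topology \cite[466A]{Fr}. So there are norm compact sets $\emptyset=C_0\subset C_1\subset\dots\subset C$ with $\lambda(C\setminus C_j)\le2^{-j}$. The set $L=\{0\}\cup\bigcup_{j\ge1}j^{-1}C_j$ is norm compact, and $\|R\|\le j^k\sup_L\|R\|$ on $C_j$. Take $c=\sum_{j\ge1}j^k2^{1-j}$.
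\end{proof}

The space $E$ is {\bf symmetrically regular} if every symmetric operator $E\to E^*$ is weakly compact. The last part of the next proof is the classical argument relating differences of bounded semicontinuous functions to $c_0$; see \cite{HOR}.

\begin{lemma}\label{regular}
If $n=cd(E)$ and $E$ has the $n$-polynomial property $(M^{**})$, then $E$ is symmetrically regular.
\end{lemma}

\begin{proof}
If $n\ge3$, then $\Pol(^2E)=\Pw(^2E)$, so every symmetric operator is compact. Since $cd(E)\ge2$, it remains to treat $n=2$.

We first show that $E$ does not contain $\ell_1$. Otherwise, fix $2^{-1/2}<c<1$. By James's distortion theorem there is $\{x_k\}\subset B_E$ with $\|\sum a_kx_k\|\ge c\sum|a_k|$ for all scalars $a_k$. Let $r_k$ be the Rademacher functions. As $L_\infty[0,1]$ is $1$-injective, there is $U\colon E\to L_\infty[0,1]$ with $\|U\|\le1$ and $Ux_k=c\,r_k$. The polynomial $P(x)=\int_0^1(Ux)^2$ has norm at most $1$, and $\check P(x_k,x_l)=c^2\delta_{kl}$. Let $z$ be the $w^*$-limit of $\{x_k\}$ along a free ultrafilter. Then $\|z\|\ge c$, $\overline P(z)=0$ and $P(x_k)=c^2$. So $(M^{**})$ gives $2c^2\le1$, a contradiction.

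Now let $T\colon E\to E^*$ be symmetric with $\|T\|\le1$, and put $P(x)=\langle Tx,x\rangle$. By the theorems of Rosenthal and Eberlein--\v Smulian, it suffices to show that $\{Tx_k\}$ converges weakly whenever $\{x_k\}\subset B_E$ is weakly Cauchy. Let $w\in E^{**}$ be the $w^*$-limit of $\{x_k\}$. Then $Tx_k\to\ell:=T^{**}w$ pointwise on $E^{**}$, and we have to prove that $\ell\in E^*$. Since $\overline P(z)=\langle T^{**}z,z\rangle$,
$$
\ell(z)=\overline P(z+w)-\overline P(z)-\overline P(w)-z(T^*w).
$$
Put $h(z)=\|z+w\|^2+\|z\|^2$. By Lemma \ref{lsc} and homogeneity, both functions $h\pm\re\ell$ are $w^*$-lower semicontinuous on $B_{E^{**}}$.

Define $\varphi(z)=(z(Tx_k))_k\in\mathbb K^{\mathbb N}$. The set $\varphi(B_{E^{**}})$ is compact and metrizable, and $\ell$ is constant on the fibers of $\varphi$. The functions
$$
u_\pm(s)=\min\{h(z)\pm\re\ell(z):\ z\in B_{E^{**}},\ \varphi(z)=s\}
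$$
are bounded and lower semicontinuous, and $(u_+-u_-)\circ\varphi=2\re\ell$. Each of them is the limit of an increasing sequence of continuous functions. Taking differences, we obtain a bounded sequence $\{f_k\}\subset C(B_{E^{**}})$ such that $f_k\to\re\ell$ pointwise and $\sum_k|f_{k+1}(z)-f_k(z)|<\infty$ for each $z$.

The sequence $\{\re Tx_k-f_k\}$ is bounded and pointwise null, hence weakly null in $C(B_{E^{**}})$. By Mazur's theorem there are successive convex blocks $\gamma_j$ of $\{Tx_k\}$ and $g_j$ of $\{f_k\}$, with the same coefficients, such that $\|\re\gamma_j-g_j\|_\infty\le2^{-j}$. Passing to successive convex blocks does not increase the variation of a numerical sequence. So $\sum_j|\re z(\gamma_{j+1}-\gamma_j)|<\infty$ for all $z\in E^{**}$, and $\sum_j(\gamma_{j+1}-\gamma_j)$ is weakly unconditionally Cauchy in $E^*$. Since $E$ does not contain $\ell_1$, the theorems of Bessaga and Pe\l czy\'nski show that $E^*$ does not contain $c_0$ and that this series converges in norm. Thus $\ell=\lim_j\gamma_j\in E^*$.
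\end{proof}

\begin{theorem}\label{cap}
Let $n=cd(E)$ and suppose that $E^*$ has the compact approximation property. Then $\Pw(^nE)$ is an $M$-ideal in $\Pol(^nE)$ if and only if $E$ has the $n$-polynomial property $(M^{**})$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, we only have to derive $(A_n)$ from $(M^{**})$. Let $P\in\Pol(^nE)$. By Lemma \ref{lsc}, $\overline P$ is a Borel function on $B_{E^{**}}$. Since $E$ is symmetrically regular, $\check P$ extends to a symmetric and separately $w^*$-continuous $n$-linear form $A$ on $E^{**}$ \cite[Theorem 8.3]{ACG}. Hence $D(z)=A(\,\cdot\,,z,\dots,z)$ belongs to $E^*$, and $\overline P(z)=z(D(z))$.

For fixed $w\in E^{**}$, the map $z\mapsto w(D(z))$ is the Aron--Berner extension of a polynomial of degree $n-1<cd(E)$. So it is $w^*$-continuous on bounded sets. This says that $D\colon B_{E^{**}}\to E^*$ is $w^*$-to-weak continuous, and in particular $C=D(B_{E^{**}})$ is weakly compact.

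If $S\in\mathcal K(E^*)$, then $S\circ D$ is $w^*$-to-norm continuous on $B_{E^{**}}$, and $z\mapsto z(SD(z))$ is $w^*$-continuous there. Consequently the polynomial $Q_S(x)=\langle SD(x),x\rangle$ belongs to $\Pw(^nE)$, and $\overline{Q_S}(z)=z(SD(z))$.

Let $\mu$ be a Radon probability on $B_{E^{**}}$ and let $\lambda$ be its image under $D$. Take $L$ and $c$ from Lemma \ref{radon}, with $k=1$. Then
$$
\int|\overline P-\overline{Q_S}|\,d\mu\le\int_C\|\gamma-S\gamma\|\,d\lambda(\gamma)\le c\,\sup_{\gamma\in L}\|\gamma-S\gamma\| .
$$
The right side is arbitrarily small for a suitable $S\in\mathcal K(E^*)$.
\end{proof}

The $M$-ideal property passes to $1$-complemented subspaces \cite[Proposition 1.2]{Dim}. We can now pass to quotients.

\begin{corollary}
Suppose that $\Pw(^nE)$ is an $M$-ideal in $\Pol(^nE)$. If $Z$ is a quotient of $E$ and $Z^*$ has the compact approximation property, then $\Pw(^nZ)$ is an $M$-ideal in $\Pol(^nZ)$.
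\end{corollary}

\begin{proof}
Let $q\colon E\to Z$ be the quotient map. Then $q^{**}\colon B_{E^{**}}\to B_{Z^{**}}$ is a continuous surjection of compact spaces. So $\overline R$ is $w^*$-continuous on $B_{Z^{**}}$ whenever $R\circ q$ is weakly continuous on bounded sets, and $cd(Z)\ge cd(E)\ge n$. If $cd(Z)>n$ there is nothing to prove. Otherwise, for $P\in B_{\Pol(^nZ)}$ and $z\in B_{Z^{**}}$ we have
$$
\|z\|^n+\re\overline P(z)=\min\{\|w\|^n+\re\overline{P\circ q}(w):\ w\in B_{E^{**}},\ q^{**}w=z\}.
$$
By Theorem \ref{main} and Lemma \ref{lsc}, this is a minimum of a lower semicontinuous function over the fibers of $q^{**}$. It is therefore lower semicontinuous in $z$, and Theorem \ref{cap} applies.
\end{proof}

\section{Polynomial property $(M)$}

Following \cite{Dim,DL}, the pair $(E,F)$ has the {\bf $n$-polynomial property $(M)$} if
$$
\limsup_\alpha\|u+P(w_\alpha)\|\le\limsup_\alpha\|v+w_\alpha\|^n
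$$
whenever $P\in B_{\Pol(^nE,F)}$, the vectors $u\in F$ and $v\in E$ satisfy $\|u\|\le\|v\|^n$, and $\{w_\alpha\}\subset E$ is a bounded weakly null net. This is the part of $(M^{**})$ that concerns the points of $E$.

\begin{lemma}\label{MandMss}
Let $n\le cd(E,F)$. Then $(E,F)$ has the $n$-polynomial property $(M)$ if and only if \eqref{Mss} holds whenever $z\in E$.
\end{lemma}

\begin{proof}
Write $z=v$ and $x_\alpha=v+w_\alpha$. The polynomial $w\mapsto P(v+w)-P(w)$ has degree less than $n$, so $P(x_\alpha)-P(w_\alpha)\to P(v)$ in norm. Thus, once we arrange that all the limits exist, \eqref{Mss} becomes
\begin{equation}\label{MinE}
\|v\|^n\|y^*\|+\big|\lim_\alpha y^*_\alpha(P(w_\alpha))\big|\le\lim_\alpha\|v+w_\alpha\|^n\|y_\alpha^*\| .
\end{equation}
If $(M)$ holds and $\|u\|\le\|v\|^n$, then
$$
\big|y^*(u)+\lim_\alpha y_\alpha^*(P(w_\alpha))\big|\le\lim_\alpha\|u+P(w_\alpha)\|\,\|y^*_\alpha\|\le\lim_\alpha\|v+w_\alpha\|^n\|y_\alpha^*\| .
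$$
The supremum over $u$ gives \eqref{MinE}. Conversely, choose $y_\alpha^*\in B_{F^*}$ norming $u+P(w_\alpha)$, and pass to a subnet with $w^*$-limit $y^*$. Then $\lim\|u+P(w_\alpha)\|=y^*(u)+\lim y_\alpha^*(P(w_\alpha))$, which is at most the left side of \eqref{MinE}.
\end{proof}

\begin{theorem}\label{reflexive}
Let $E$ be reflexive and $n\le cd(E,F)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Pw(^nE,F)$ is an $M$-ideal in $\Pol(^nE,F)$.
\item[(ii)] $(E,F)$ has the $n$-polynomial property $(M)$, and $\Pw(^nE,F)$ is dense in $\Pol(^nE,F)$ for uniform convergence on compact sets.
\end{enumerate}
The density in (ii) holds whenever $E$ has the compact approximation property.
\end{theorem}

\begin{proof}
By Lemma \ref{MandMss}, properties $(M)$ and $(M^{**})$ coincide here.

Assume (i), and write $J=\Pw(^nE,F)$ and $X=\Pol(^nE,F)$. Property $(M)$ follows from Theorem \ref{main}. By \cite[Remark I.1.13]{HWW}, $B_J$ is $\sigma(X,J^\sharp)$-dense in $B_X$, and $J^\sharp$ contains the functionals $P\mapsto y^*(P(x))$. So $B_J$ is dense in $B_X$ for pointwise weak convergence. By convexity it is dense for pointwise norm convergence, and by equicontinuity it is dense for uniform convergence on compact sets.

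Assume (ii). Let $\mu$ be a Radon probability on $\Omega=B_E\times B_{F^*}$, and let $\lambda$ be its marginal on $B_E$. Each $\widehat P$ is Borel, by Lemma \ref{lsc}. With $L$ and $c$ as in Lemma \ref{radon},
$$
\int|\widehat P-\widehat Q|\,d\mu\le\int\|P(x)-Q(x)\|\,d\lambda(x)\le c\,\sup_{x\in L}\|P(x)-Q(x)\| .
$$
Hence $(A_n)$ holds, and Theorem \ref{main} gives (i). For the last assertion, approximate $P$ by the polynomials $P\circ K$ with $K\in\mathcal K(E)$.
\end{proof}

Outside the reflexive case, the role of (U) is to carry the inequality from $E$ to $E^{**}$. The next proposition, combined with Proposition \ref{metric}(a) and Lemma \ref{MandMss}, recovers \cite[Theorem 3.9]{Dim} and its vector-valued form. The operators $K_\beta+Id-K_\eta$ are used as in \cite{K,KW,Dim}.

\begin{proposition}
Let $n\le cd(E,F)$ and suppose that $E$ satisfies {\rm(U)}. If $(E,F)$ has the $n$-polynomial property $(M)$, then it has the $n$-polynomial property $(M^{**})$.
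\end{proposition}

\begin{proof}
We may take $\{K_\beta\}$ bounded. For fixed $\beta$ we have $\|K_\eta K_\beta-K_\beta\|\to0$. Comparing $K_\beta+Id-K_\eta$ with $\frac12\big(Id+(Id-2K_\eta)(Id-2K_\beta)\big)$, we get
$$
\limsup_\eta\|K_\beta+Id-K_\eta\|\le c_\beta:=\tfrac12(1+\|Id-2K_\beta\|),\qquad c_\beta\to1 .
$$
Take $P$, $\{x_\alpha\}$, $\{y_\alpha^*\}$, $z$ and $y^*$ as in \eqref{Mss}. We may assume that $a=\lim\|x_\alpha\|^n\|y_\alpha^*\|$ and $b=\lim y_\alpha^*(P(x_\alpha))$ exist. The vectors $v_\beta=K_\beta^{**}z=\lim_\alpha K_\beta x_\alpha$ belong to $E$ and are $w^*$-convergent to $z$. The polynomial $x\mapsto P(x)-P(x-v_\eta)$ has degree less than $n$. Therefore
$$
d_\eta=\lim_\alpha y^*_\alpha\big(P(x_\alpha)-P(x_\alpha-v_\eta)\big)
$$
exists and depends on the nets $\{x_\alpha\}$ and $\{y_\alpha^*\}$ only through $z$ and $y^*$.

The iterated weak limit $\lim_\eta\lim_\alpha(x_\alpha-v_\eta)$ is $0$. Applying \eqref{MinE} to this family, with $v=v_\beta$, we obtain
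$$
\|v_\beta\|^n\|y^*\|+\limsup_\eta|b-d_\eta|\le\limsup_\eta\limsup_\alpha\|(K_\beta+Id-K_\eta)x_\alpha\|^n\|y_\alpha^*\|\le c_\beta^n\,a .
$$
Taking limits in $\beta$ gives $\|z\|^n\|y^*\|+\limsup_\eta|b-d_\eta|\le a$. For a Davie--Gamelin net and $y_\alpha^*=y^*$, we have $a=\|z\|^n\|y^*\|$ and $b=\widehat P(z,y^*)$. It follows that $d_\eta\to\widehat P(z,y^*)$. Substituting this limit in the inequality for general nets yields \eqref{Mss}.
\end{proof}

As long as one works with property $(M)$, the number $1$ in (U) cannot be replaced by any larger constant, and Theorem \ref{reflexive} does not extend to nonreflexive spaces.

\begin{example}\label{renorm}\rm
Let $0<\varepsilon<1$ and $E=\mathbb K\times c_0\times\ell_2$. For $x=(t,a,h)\in E$ define
$$
\|x\|^2=\max\Big\{\|a\|_\infty^2+\|h\|_2^2,\ \ \sup_{m\ge1}\Big(|t-\varepsilon a_m|^2+\sum_{j\ge m}|h_j|^2\Big)\Big\}.
$$
If $|x|^2=\max\{|t|,\|a\|_\infty\}^2+\|h\|_2^2$, then $(1-\varepsilon)|x|\le\|x\|\le(1+\varepsilon)|x|$. Let $K_j$ keep $t$ and the first $j$ coordinates of $a$ and $h$. Then $K_j$ and $K_j^*$ converge strongly to the identity, and $\|Id-2K_j\|\le(1+\varepsilon)/(1-\varepsilon)$. The polynomial $P_0(x)=\sum_jh_j^2$ has norm $1$ and shows that $cd(E)=2$.

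We check that $E$ has the $2$-polynomial property $(M)$. Let $\|P\|\le1$, and let $w_\alpha=(t_\alpha,a_\alpha,h_\alpha)$ be a bounded weakly null net with $\|h_\alpha\|_2\to\tau$. Every operator from $c_0$ to $E^*\simeq\ell_1\oplus\ell_2$ is compact, so
$$
P(w_\alpha)-P(0,0,h_\alpha)=\check P\big((t_\alpha,a_\alpha,0),(t_\alpha,a_\alpha,2h_\alpha)\big)\to0 .
$$
Since $\|(0,0,h)\|=\|h\|_2$, we get $\limsup|P(w_\alpha)|\le\tau^2$. On the other hand, $\|\cdot\|^2$ is a supremum of expressions $N$, each of which satisfies $\liminf N(v+w_\alpha)\ge N(v)+\tau^2$. Thus $\liminf\|v+w_\alpha\|^2\ge\|v\|^2+\tau^2$, and $(M)$ follows.

Now consider $x_k=\big(1,\frac12(e_1+\dots+e_k),\sqrt{\varepsilon/2}\,e_k\big)$. Since $\frac14+\frac\varepsilon2\le1$ and $(1-\frac\varepsilon2)^2+\frac\varepsilon2\le1$, we have $\|x_k\|=1$. This sequence is $w^*$-convergent to some $z\in E^{**}$, and $\|z\|=1$ because $|t|\le\|x\|$ for all $x$. But $P_0(x_k)=\varepsilon/2$ and $\overline{P_0}(z)=0$. So $(M^{**})$ fails, and $\Pw(^2E)$ is not an $M$-ideal in $\Pol(^2E)$.
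\end{example}

\section{Subspaces of $\ell_2(c_0)$}

We finish with a class of spaces in which $(M^{**})$ always holds, so that the existence of an $M$-structure depends only on $(A_2)$.

\begin{proposition}\label{l2c0}
Let $G$ be isomorphic to $c_0$. Every closed subspace $E$ of $\ell_2(G)$ has the $2$-polynomial property $(M^{**})$. In particular, $\Pw(^2E)$ is an $M$-ideal in $\Pol(^2E)$ whenever $E^*$ has the compact approximation property.
\end{proposition}

\begin{proof}
We take all limits along an ultrafilter. For an even integer $m$, we write $\Lim$ for $\lim_{\alpha_1}\cdots\lim_{\alpha_m}$.

First let $\{g_\alpha\}$ be bounded in $c_0$, with coordinatewise limit $g\in\ell_\infty$. Given $\delta>0$, and taking $\alpha_1,\dots,\alpha_m$ successively far enough, there are integers $0=N_0<\dots<N_m$ such that $g_{\alpha_j}$ is within $\delta$ of $g$ on $[1,N_{j-1}]$ and within $\delta$ of $0$ beyond $N_j$. On $(N_{j-1},N_j]$, the sum $\sum_{l=1}^m(-1)^lg_{\alpha_l}$ is then within $m\delta$ of $\pm g_{\alpha_j}+\theta g$, with $\theta\in\{0,\pm1\}$. Beyond $N_m$ it is within $m\delta$ of $0$. Hence there is a constant $C$, depending only on $G$, such that every bounded net in $G$ satisfies
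\begin{equation}\label{alt}
\Lim\Big\|\sum_{l=1}^m(-1)^lg_{\alpha_l}\Big\|\le C\lim_\alpha\|g_\alpha\| .
\end{equation}

Now let $\|P\|\le1$, and let $x_\alpha=(x_\alpha(i))_i$ be a bounded net in $E$ with $w^*$-limit $z$. Put $s_\alpha=(\|x_\alpha(i)\|)_i\in\ell_2$, let $s$ be its weak limit, and define $\tau\ge0$ by $\lim\|x_\alpha\|^2=\|s\|_2^2+\tau^2$. Since $E^{**}\subset\ell_2(G^{**})$, we have $\|z\|\le\|s\|_2$. So it suffices to prove that $|\lim P(x_\alpha)-\overline P(z)|\le\tau^2$.

Let $y=\sum_{l=1}^m(-1)^lx_{\alpha_l}$. For $j\ne l$ we have $\Lim\check P(x_{\alpha_j},x_{\alpha_l})=\overline P(z)$, and $\sum_{j\neq l}(-1)^{j+l}=-m$. Therefore
$$
\Lim P(y)=m\big(\lim_\alpha P(x_\alpha)-\overline P(z)\big).
$$
Let $R_k$ be the projection of $\ell_2$ onto the coordinates beyond $k$. We use \eqref{alt} in the first $k$ coordinates and the triangle inequality in the others:
$$
\Lim\|y\|^2\le C^2\|s\|_2^2+\Lim\Big\|\sum_{l=1}^mR_ks_{\alpha_l}\Big\|_2^2=C^2\|s\|_2^2+m^2\|R_ks\|_2^2+m\tau^2 .
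$$
Letting $k\to\infty$ gives $m\,|\lim P(x_\alpha)-\overline P(z)|\le C^2\|s\|_2^2+m\tau^2$. We divide by $m$ and let $m\to\infty$.

The last assertion follows from Theorem \ref{cap} if $cd(E)=2$, and it is trivial if $cd(E)>2$.
\end{proof}

In the following examples the scalars are real. We use Szankowski's theorem that a space without finite cotype has a subspace failing the compact approximation property \cite{S}; see also \cite[Section 1.g of vol. II]{LT}. The first example is out of reach of any criterion that assumes a compact approximation of the identity.

\begin{example}\rm
Let $V\subset c_0$ fail the compact approximation property, and let $E=V\oplus_2\ell_2\subset\ell_2(c_0)$. Then $E$ fails that property too, and $cd(E)=2$. Every seminormalized weakly null sequence in $V$ has a subsequence equivalent to the basis of $c_0$, and the separable dual $E^*$ does not contain $c_0$. So every operator $V\to E^*$ is compact.

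For $P\in\Pol(^2E)$ it follows that the polynomial $P(v,h)-P(0,h)=\check P((v,0),(v,2h))$ belongs to $\Pw(^2E)$. Truncating $h$, we see that $\overline P$ is the pointwise limit of a bounded sequence of extensions of polynomials of $\Pw(^2E)$. By dominated convergence $E$ has $(A_2)$. Thus $\Pw(^2E)$ is a proper $M$-ideal in $\Pol(^2E)$.

The same argument with $V=c_0$ shows that the space of Example \ref{renorm} has $(A_2)$. So $(A_2)$ does not imply $(M^{**})$.
\end{example}

\begin{example}\label{W}\rm
There is a reflexive space $W\subset\ell_2(c_0)$ without $(A_2)$. Hence $(M^{**})$ does not imply $(A_2)$, and the density condition in Theorem \ref{reflexive} cannot be omitted.

Let $C_2$ be the $\ell_2$-sum of a sequence of finite dimensional spaces that is dense for the Banach--Mazur distance, and let $V\subset C_2$ fail the compact approximation property. By \cite{JZ}, $V$ is isomorphic to a quotient of $C_2$. So $V^*$ embeds in $C_2^*$, and $V\oplus V^*$ is isomorphic to a subspace $W$ of $\ell_2(c_0)$. We identify these two spaces.

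By Grothendieck's description of the functionals that are continuous for uniform convergence on compact sets, there are $v_i\in V$ and $v_i^*\in V^*$ with
$$
\sum_i\|v_i\|\,\|v_i^*\|<\infty,\qquad\sum_iv_i^*(v_i)=1,\qquad\sum_iv_i^*(Kv_i)=0\quad\text{for all }K\in\mathcal K(V).
$$
If $Q\in\Pw(^2W)$, then $\check Q((v,0),(0,v^*))=v^*(Kv)$ for some $K\in\mathcal K(V)$. Let $P_0(v,v^*)=v^*(v)$. By normalizing and polarizing we find $w_i\in B_W$ and $(\lambda_i)\in\ell_1$ such that
\begin{equation}\label{series}
\sum_i\lambda_iQ(w_i)=0\quad\text{for all }Q\in\Pw(^2W),\qquad\sum_i\lambda_iP_0(w_i)\ne0 .
\end{equation}
This contradicts \eqref{trace}.
\end{example}

For $\mathcal K(E)$, the metric compact approximation property of $E$ is all that must be added to $(M^*)$. The polynomial analogue is false, so $E^*$ cannot be replaced by $E$ in Theorem \ref{cap}. Our construction is modelled on the Johnson--Schechtman subspace of $c_0$; see \cite{JO}.

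\begin{example}\label{Y}\rm
There is a space $Y$ with a monotone finite dimensional decomposition and the $2$-polynomial property $(M^{**})$ such that $cd(Y)=2$ and $\Pw(^2Y)$ is not an $M$-ideal in $\Pol(^2Y)$.

Take $W$ from Example \ref{W}, and finite dimensional subspaces $W_1\subset W_2\subset\cdots$ with dense union in $W$. Let $G$ be the space of norm convergent sequences in $c_0$, which is isomorphic to $c_0$. An element $y\in\ell_2(G)$ is a double sequence $(y_m(i))$ in $c_0$ with $\|y\|^2=\sum_i\sup_m\|y_m(i)\|^2$. We write $y_m=(y_m(i))_i\in\ell_2(c_0)$ and define
$$
Y=\{y\in\ell_2(G):\ y_m\in W_m\text{ for all }m\}.
$$
By Proposition \ref{l2c0}, $Y$ has $(M^{**})$. The maps $\pi_jy=(y_{\min\{m,j\}})_m$ are contractive finite rank projections on $Y$ with $\pi_j\pi_l=\pi_{\min\{j,l\}}$. They converge strongly to the identity, by dominated convergence. Similarly, $qy=\lim_my_m$ defines a contraction $q\colon Y\to W$.

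For $w\in W_j$ and $m\ge j$, let $\sigma_mw\in Y$ be the sequence whose first $m-1$ terms are $0$ and whose remaining terms are $w$. Then $\|\sigma_mw\|=\|w\|$ and $q\sigma_mw=w$. Taking $w^*$-limits in $m$ along a free ultrafilter, and extending by density, we obtain a linear contraction $R\colon W\to Y^{**}$ with $q^{**}R=Id_W$.

If $Q\in\Pw(^2Y)$, then $\overline Q\circ R\in\Pw(^2W)$. Also $\overline{P_0\circ q}\circ R=P_0$. By \eqref{series}, the measure $\sum_i\lambda_i\delta_{Rw_i}$ on $B_{Y^{**}}$ annihilates $\Pw(^2Y)$ but not $P_0\circ q$. So $cd(Y)=2$ and $Y$ fails $(A_2)$.
\end{example}

\begin{remark}\rm
Example \ref{Y} shows that approximating polynomials at the points of $E$, even without increasing their norms, cannot replace $(A_n)$ in Theorem \ref{main}. There is an intermediate necessary condition: each $\overline P$ is the pointwise limit on $E^{**}$ of a bounded net of extensions of polynomials of $\Pw(^nE)$ \cite[Lemma 3.1]{Dim}. It can replace $(A_n)$ when $E$ is reflexive, by the proof of Theorem \ref{reflexive}. It can also do so for every $E$ if the net is required to be a sequence, but then it is only a sufficient condition. We have not been able to decide whether nets suffice for general $E$.
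\end{remark}

\end{document}
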